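# Cutoff for Noisy Random Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random quantum circuit with a constant rate of depolarizing noise eventually outputs uniformly random bits. The known upper and lower bounds on its distance from uniform differ by a power of the number of qubits and by a factor exponential in the depth. We determine the mean square of this distance up to a constant factor, at every depth and for every layout of the gates. We also show that the distance drops from near 1 to near 0 within a bounded number of layers, along a universal Gaussian profile. The same holds for the trace distance to the maximally mixed state. On a ring, arbitrarily weak noise makes the output uniform by half the depth at which the noiseless circuit anticoncentrates.

## 1. Introduction

Noise without error correction drives a quantum circuit towards the maximally mixed state. The depth at which this happens limits random circuit sampling experiments, since beyond it their output can be imitated by coin tosses. A logarithmic upper bound on this depth has long been available, and it leaves open where the transition occurs and whether it is abrupt. In this paper we answer both questions for Haar-random gates in an arbitrary layout.

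An *architecture* on $n$ qubits is a sequence $\Pi_1,\Pi_2,\ldots$ of partitions of $[n]$ into *blocks* of size one or two. No geometry or connectivity is assumed. The circuit starts from $\rho_0=|0^n\rangle\langle 0^n|$. Layer $s$ applies an independent Haar-random unitary to each block of $\Pi_s$, and then applies to every qubit the channel
$$\mathcal N(\rho)=(1-p)\rho+p\,\mathrm{Tr}(\rho)\,I/2,\qquad 0<p<1 .$$
Let $\rho_t$ be the state after $t$ layers, and let $\mu_t$ be the law of its measurement in the computational basis. The distances
$$d_t=\|\mu_t-\mathrm{unif}\|_{\rm TV},\qquad \hat d_t=\tfrac12\mathrm{Tr}\,|\rho_t-2^{-n}I|$$
are functions of the random gates, and $d_t\le\hat d_t$.

Throughout, $\theta=(1-p)^2$. Writing $Z_v$ for the Pauli $Z$ operator on qubit $v$, define
$$m_t=\sum_{v}\mathbb E\big[\mathrm{Tr}(Z_v\rho_t)^2\big],\qquad t_\star=\min\{t\ge1: m_t\le1\}.$$
Our first result says that these one-qubit quantities govern both distances.

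**Theorem 1.** *For every $0<p<1$ there exists $C=C(p)$ such that the following hold for all $n$ and all architectures.*

*(i) Matching bounds: for every $t\ge1$,*
$$C^{-1}\min\{m_t,1\}\le\mathbb E\,d_t^2\le\mathbb E\,\hat d_t^{\,2}\le C\min\{m_t,1\}.$$

*(ii) Cutoff:*
$$\mathbb E\,d_{t_\star-s}\ge1-C\theta^{s}\quad(0\le s<t_\star),\qquad \mathbb E\,\hat d_{t_\star+s}\le C\theta^{s/2}\quad(s\ge0).$$

Thus every sequence of architectures exhibits cutoff in the sense of Aldous and Diaconis [3], with a window of bounded width. Measuring in the computational basis detects the state for as long as the optimal measurement does, up to $O(1)$ layers. Theorem 1 extends to other unital noise, including dephasing; see §4.3.

Inside the window, each distance concentrates around a universal function of the mean collision probability or the mean purity. Set
$$\sigma_t^2=\log\Big(2^n\,\mathbb E\sum_x\mu_t(x)^2\Big),\qquad \hat\sigma_t^2=\log\big(2^n\,\mathbb E\,\mathrm{Tr}\rho_t^2\big).$$

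**Theorem 2.** *Fix $0<p<1$. As $n\to\infty$, uniformly over all architectures and all $t\ge1$,*
$$\mathbb E\,\big|d_t-\mathrm{erf}(\sigma_t/\sqrt8)\big|\to0,\qquad \mathbb E\,\big|\hat d_t-\mathrm{erf}(\hat\sigma_t/\sqrt8)\big|\to0 .$$

The location of the cutoff does depend on the architecture.

**Theorem 3.** *Fix $0<p<1$ and let $n\ge4$.*

*(i) Any architecture:*
$$\frac{\log(n/3)}{\log(5/(2\theta))}\le t_\star\le\Big\lceil\frac{\log(n/3)}{\log(1/\theta)}\Big\rceil .$$

*(ii) All-to-all architecture: if the $\Pi_s$ are independent uniform perfect matchings, then $t_\star-\log n/\log(5/(2\theta))$ is tight as $n\to\infty$.*

*(iii) Brickwork on a ring: suppose the $\Pi_s$ alternate between the two perfect matchings of an even cycle. There exists $\gamma=\gamma(p)$ such that $m_t=ne^{-\gamma t+o(t)}$ for $t<n/2$, and so $t_\star=(1+o(1))\gamma^{-1}\log n$. Moreover,*
$$\gamma(p)\ge2\log\tfrac54+\log\tfrac1\theta,\qquad\lim_{p\downarrow0}\gamma(p)=2\log\tfrac54 .$$

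Random matchings are therefore the fastest architecture up to an additive constant. The noiseless brickwork circuit anticoncentrates at depth $\log n/\log\frac54+O(1)$ [4]. By Part (iii), under any fixed noise rate its output is already uniform at half that depth.

The entropy argument of Aharonov, Ben-Or, Impagliazzo and Nisan [1] shows that any depolarized circuit is mixed at depth $O(p^{-1}\log n)$. For random gates, Deshpande, Niroula, Shtanko, Gorshkov, Fefferman and Gullans [6] proved $\mathbb E d_t\ge e^{-O(t)}$ under Pauli noise, and $\mathbb Ed_t\le\mathrm{poly}(n)e^{-\Omega(t)}$ under heralded dephasing. They noted that the exponents differ, and raised the problem of finding the correct asymptotics at a constant noise rate [6, §II.B]. Aharonov, Gao, Landau, Liu and Vazirani [2, Appendix B] improved the lower bound. Both of these lower bounds use the marginal of one qubit, so they tend to zero at any diverging depth.

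Further upper bounds, in terms of anticoncentration of the noiseless circuit, appear in [7, 19]. Noise rates that vanish with $n$ are treated in [5] and in the physics study [16], where lognormal output statistics arise at small depth. Cutoff for quantum Markov chains was introduced in [9], for product channels.

Theorem 1(i) closes the gap between the upper and lower bounds in mean square, and Theorem 2 determines $\mathbb Ed_t$ up to $o(1)$. Far beyond $t_\star$, the mean of $d_t$ may be much smaller than its root mean square. We do not determine the decay rate of the mean in that range.

The proofs use information percolation, the method of Lubetzky and Sly [10, 11] in which one traces histories backwards in time and bounds an exponential moment of the number of survivors. Here the histories come from the Markov chain on Pauli strings of [15, 8]; read forwards, they give a version of the spin models of [4, 5]. For Glauber dynamics on general graphs, the method requires high enough temperature that the histories are subcritical [11]. With weak noise our histories can branch supercritically, and the light cones can grow exponentially. The main new estimate, Proposition 3.3, shows that a site nevertheless influences a bounded expected number of surviving histories. The lower bounds use the test function of [12, §4.1], which weights each coordinate by its own mean.

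We expect that Theorem 2 also holds for the noise channels of §4.3. It would be interesting to know whether forgetting the input under non-unital noise has a bounded window as well.

## 2. Pauli histories and information percolation

### 2.1. Basic notation

Constants $C$ depend only on $p$ unless stated otherwise, and may change from line to line. A *string* is an element $P\in\{I,X,Y,Z\}^{\otimes n}$, and its weight $|P|$ is the size of its support. Let $\tau$ be the normalized trace, and put $\|F\|_q=\tau(|F|^q)^{1/q}$. The strings are orthonormal in $\|\cdot\|_2$. We write
$$a_t(P)=\mathrm{Tr}(P\rho_t)\in[-1,1],\qquad\text{so that}\qquad 2^n\rho_t=\sum_Pa_t(P)P .$$
We regard $\mu_t$ as a measure on $\{\pm1\}^n$. Its density $2^n\mu_t$ has Fourier coefficients $a_t(Z_A)$, where $Z_A=\prod_{v\in A}Z_v$.

Besides the Efron–Stein inequality, we use two standard facts.

* *Bonami's inequality* [14, Chapter 9]: a polynomial $F$ of degree at most $k$ in independent uniform signs satisfies $\|F\|_q\le(q-1)^{k/2}\|F\|_2$ for $q\ge2$.
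* *The Clifford group on any number of qubits is a unitary 3-design* [17, 18]: a polynomial that is homogeneous of degree three in the entries of a unitary, and of degree three in their conjugates, has the same mean for a Haar unitary as for a uniform Clifford unitary.

### 2.2. Histories

A *site* is a pair $(v,s)$ with $v\in[n]$ and *level* $s\ge0$. We introduce the following independent random variables.

* For $s\ge1$, each block $g\in\Pi_s$ carries an *arrow* $\xi_{s,g}\subseteq g$. If $|g|=1$ then $\xi_{s,g}=g$. If $g=\{x,y\}$ then $\xi_{s,g}$ equals $\{x\}$, $\{y\}$ or $g$ with probabilities $\frac15,\frac15,\frac35$.
* A site is *open* with probability $\theta$ if $s\ge1$, and with probability $\frac13$ if $s=0$.

For $v\in g\in\Pi_s$, the *parents* of $(v,s)$ are the sites $(w,s-1)$ with $w\in\xi_{s,g}$. Sites in the same block have the same parents. The *history* of a set $A$ from level $t$ consists of $A\times\{t\}$ and all its ancestors. Let $H_s(A,t)\subseteq[n]$ be its slice at level $s$, and let
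$$V_s(A,t)=\sum_{j=s+1}^t|H_j(A,t)|$$
be its volume above that level. Both depend only on the arrows.

A site is *red* if its whole history is open. Let $R_t$ be the set of red vertices at level $t$, and put
$$N_t=|R_t|,\qquad u_t(A)=\mathbb P(A\subseteq R_t).$$
Then $u_t$ is decreasing in $A$, and $u_t(A)\le\theta^t$ for $A\ne\emptyset$. By independence of the levels,
$$\mathbb P\big(H_s(A,t)=B,\ A\subseteq R_t\big)=\mathbb E\big[\theta^{V_s(A,t)};\,H_s(A,t)=B\big]\,u_s(B).\tag{2.1}$$

Evolve a string $P$ backwards through the layers $t,\ldots,s+1$, and write the result as $\sum_{P'}c_s(P,P')P'$. The coefficients are real and independent of $\rho_s$, and
$$a_t(P)=\sum_{P'}c_s(P,P')\,a_s(P').\tag{2.2}$$

**Lemma 2.1.** *If $P$ and $P'$ have supports $A$ and $B$, then for $s<t$,*
$$\mathbb E[c_s(P,P')c_s(P,P'')]=\mathbf 1_{P'=P''}\,3^{-|B|}\,\mathbb E\big[\theta^{V_s(A,t)};\,H_s(A,t)=B\big].$$
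*In particular, $\mathbb E\,a_t(P)^2=u_t(A)$ for $t\ge1$.*

*Proof.* The noise multiplies $P$ by $(1-p)^{|P|}$. A gate on a block $g$ fixes the identity, and conjugation acts irreducibly on the traceless operators on $g$. By Schur's lemma, the Haar conjugate of a traceless Hermitian $O$ has uncorrelated coefficients on the non-identity strings of $g$, each of second moment $\|O\|_2^2/(4^{|g|}-1)$.

The support of a uniform non-identity string on $g$ has the law of $\xi_{s,g}$, and given the support its letters are uniform. This proves the formula for one layer. The general case follows by downward induction on $s$, as the layers are independent. Finally, $a_0$ is the indicator of the strings $Z_B$, and there is one such string for each support. ∎

Consequently, for $t\ge1$,
$$m_t=\mathbb EN_t,\qquad e^{\sigma_t^2}=\mathbb E\,2^{N_t},\qquad e^{\hat\sigma_t^2}=\mathbb E\,4^{N_t}.\tag{2.3}$$
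We set $m_0=\mathbb EN_0=n/3$.

**Lemma 2.2.** *For $t\ge0$ and $0\le z\le3/\theta$,*
$$\tfrac25\theta\,m_t\le m_{t+1}\le\theta\,m_t,\qquad\mathbb E(1+z)^{N_{t+1}}\le\mathbb E(1+\theta z)^{N_t}.$$

*Proof.* Call a site at level $t+1$ a candidate if all its parents are red. A block contains as many candidates as it has red inputs, unless it has two inputs and exactly one is red. In that case it has two candidates with probability $\frac15$, and none otherwise. Candidates are red independently with probability $\theta$. This gives the first claim. The second follows from $(y^2+4)/5\le y$ for $y=1+\theta z\in[1,4]$. ∎

## 3. Upper bounds

By (2.3), we need to bound an exponential moment of $N_t$ in terms of its mean. We do so by showing that red histories are thin, and that few of them pass through any one site.

### 3.1. The size of a red history

**Lemma 3.1.** *For $A\neq\emptyset$ and $0\le s\le t$,*
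$$\mathbb E\big[V_s(A,t)^2+|H_s(A,t)|^2\ \big|\ A\subseteq R_t\big]\le C(t-s+1)^2|A|^2 .$$

*Proof.* We may assume $s<t$. Let $B$ maximize $u_s$ among the possible values of $H_s(A,t)$. Then
$$\mathbb P(V_s(A,t)\ge\ell,\ A\subseteq R_t)\le\theta^\ell u_s(B).$$
Take arrows for which $H_s(A,t)=B$, and replace each of them by a one-element subset. The resulting history has at most $|A|$ sites per level, and its slice at level $s$ is contained in $B$. Hence $u_t(A)\ge(\theta/5)^{(t-s)|A|}u_s(B)$, and therefore
$$\mathbb P\big(V_s(A,t)\ge\ell\mid A\subseteq R_t\big)\le\theta^\ell(5/\theta)^{(t-s)|A|}.$$
This bounds the second moment of $V_s$, and $|H_s|\le2|H_{s+1}|\le2V_s$. ∎

### 3.2. The influence of a site

The next lemma concerns the arrows alone.

**Lemma 3.2.** *Fix a site $(x,b)$ and an integer $\ell\ge1$. Call a site $(v,s)$ with $s\ge b$ $k$-good if*
$$x\in H_b(v,s),\qquad|H_b(v,s)|\le k,\qquad V_b(v,s)\le\ell .$$
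*For every $k\ge1$, the expected number $\Lambda_k$ of $k$-good sites is at most $(5\ell^2)^k$.*

*Proof.* Call $H_b(v,s)$ the *label* of $(v,s)$. Above level $b$, the label of a site is the union of the labels of its parents. Since $V_b(v,s)\ge s-b$, good sites have $s\le b+\ell$.

For $B\subseteq[n]$, let $\Gamma_s(B)$ count the sites at level $s$ whose label is contained in $B$. Thus $\Gamma_b(B)=|B|$. A block changes this count only if it has two inputs and exactly one of them is counted. The change is then $+1$ with probability $\frac15$ and $-1$ otherwise. It follows that if $i$ given arrows are fixed arbitrarily, and the others are sampled independently, then
$$\mathbb E\,\Gamma_s(B)\le|B|+i.\tag{3.1}$$
Taking $B=\{x\}$ and $i=0$ gives $\Lambda_1\le\ell+1$.

Consider a $k$-good site whose label $B$ has at least two elements. Move from it to a parent with the same label for as long as possible. We stop at a site $(w,j)$ with $j>b$, whose parents have labels strictly contained in $B$. One of these parents, say $(y,j-1)$, has $x$ in its label, so it is $(k-1)$-good. The site $(y,j)$ has the same parents as $(w,j)$. It therefore has label $B$, and $V_b(y,j)\le\ell$.

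Let $E_{y,j}$ be the event that $(y,j-1)$ is a $(k-1)$-good parent of $(y,j)$ and that $V_b(y,j)\le\ell$. We have shown that
$$\Lambda_k\le\Lambda_1+\sum_{y,j}\ \sum_{s=b+1}^{b+\ell}\mathbb E\big[\Gamma_s(H_b(y,j));\,E_{y,j}\big].$$
Expose the history of $(y,j)$ down to level $b$. This determines $E_{y,j}$ and $H_b(y,j)$, and leaves the unexposed arrows independent with their original laws. On $E_{y,j}$, at most $\ell$ arrows have been exposed and $|H_b(y,j)|\le2\ell$. By (3.1), each expectation above is at most $3\ell\,\mathbb P(E_{y,j})$.

Since $\sum_{y,j}\mathbb P(E_{y,j})\le\Lambda_{k-1}$, we obtain $\Lambda_k\le\ell+1+3\ell^2\Lambda_{k-1}$. The lemma follows by induction. ∎

**Proposition 3.3.** *For every $x\in[n]$ and $0\le s\le t$,*
$$\sum_v\mathbb E\big[\theta^{V_s(v,t)};\,x\in H_s(v,t)\big]\le C\theta^{(t-s)/2}.$$

*Proof.* For $s=t$ the sum equals 1, so let $s<t$. Fix $\ell\ge t-s$ and put $k=\lceil\sqrt\ell\,\rceil$. We claim that
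$$\sum_v\mathbb P\big(x\in H_s(v,t),\ V_s(v,t)=\ell\big)\le k\,2^k(5\ell^2)^k.\tag{3.2}$$
The possible descendants of $(x,s)$ at level $s+j$ form a deterministic set of at most $2^j$ sites. This proves (3.2) when $t-s\le k$.

Suppose that $t-s>k$. On the event in (3.2), some level $b\in\{s+1,\ldots,s+k\}$ has $|H_b(v,t)|\le\ell/k\le k$. That slice contains a possible descendant $(x',b)$ of $(x,s)$, and $(v,t)$ is $k$-good with respect to $(x',b)$. There are at most $k2^k$ choices of $(x',b)$, so Lemma 3.2 gives (3.2).

The right side of (3.2) is $e^{o(\ell)}$. Multiplying by $\theta^\ell$ and summing over $\ell\ge t-s$ completes the proof. ∎

### 3.3. Exponential moments

Let $t\ge1$. Two histories from level $t$ *meet at level* $s\ge1$ if their slices at level $s$ intersect a common block of $\Pi_s$. Histories that never meet use disjoint sets of arrows and of sites. Let $R_t'$ be the red set in an independent copy of all the variables. Summing over the possible pairs of histories gives
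$$\mathbb P(A\cup A'\subseteq R_t,\text{ no meeting})=\mathbb P(A\subseteq R_t,\ A'\subseteq R_t',\text{ no meeting})\le u_t(A)u_t(A').\tag{3.3}$$
In the middle term, the history of $A'$ is taken in the independent copy.

**Lemma 3.4.** *(a) For $A\ne\emptyset$ and $r\ge0$,*
$$\sum_v\mathbb P\big(A\cup\{v\}\subseteq R_t,\text{ the histories of $A$ and $v$ meet, but not above level }t-r\big)\le C\theta^{r/4}|A|\,u_t(A).$$
*(b) The probability that the history of some vertex of $R_t$ meets the history of some vertex of $R_t'$ is at most $Ct^2\theta^{t/2}m_t$.*

*Proof.* (a) Condition on the history of $A$ and on the states of its sites. Suppose that the highest meeting level is $s$. Above level $s$, the history of $v$ uses only unexposed arrows and sites. At level $s$ it contains one of at most $2|H_s(A,t)|$ specified vertices. By Proposition 3.3, the conditional probabilities sum over $v$ to at most $C\theta^{(t-s)/2}|H_s(A,t)|$. By Lemma 3.1, the total is at most
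$$C|A|\,u_t(A)\sum_{j\ge r}(j+1)\theta^{j/2}\le C\theta^{r/4}|A|\,u_t(A).$$

(b) Combine (2.1), Proposition 3.3 and the bound $u_s\le\theta^s$. The expected number of vertices of $R'_t$ whose history contains a given site $(x,s)$ is at most $C\theta^{(t-s)/2}\theta^s\le C\theta^{t/2}$. By Lemma 3.1, the blocks visited by the histories of $R_t$ contain at most $Ct^2m_t$ sites in expectation. The claim follows by independence. ∎

Write $(N)_k=N(N-1)\cdots(N-k+1)$. By (3.3) and Lemma 3.4(a) with $r=0$, there is $C_0=C_0(p)$ such that
$$\mathbb E(N_t)_{k+1}\le(m_t+C_0k)\,\mathbb E(N_t)_k\qquad(k\ge0).\tag{3.4}$$
This also holds for $t=0$, where $N_0$ is binomial.

**Proposition 3.5.** *For all $t\ge0$ we have $\mathbb E(1+3/\theta)^{N_t}\le e^{Cm_t}$.*

*Proof.* For $0\le z\le1/(2C_0)$, inequality (3.4) gives
$$\mathbb E(1+z)^{N_t}\le\sum_{k\ge0}\frac{z^k}{k!}\prod_{i<k}(m_t+C_0i)=(1-C_0z)^{-m_t/C_0}\le e^{2zm_t}.$$
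Fix $j=j(p)\ge1$ with $3\theta^{j-1}\le1/(2C_0)$. For $t\ge j$, the two parts of Lemma 2.2 yield
$$\mathbb E(1+3/\theta)^{N_t}\le\mathbb E(1+3\theta^{j-1})^{N_{t-j}}\le e^{Cm_{t-j}}\le e^{C'm_t}.$$
For $t<j$, use $N_t\le n\le Cm_t$. ∎

***Proof of Theorem 1, upper bounds.*** By (2.3) and Proposition 3.5,
$$4\,\mathbb E\,\hat d_t^{\,2}\le\mathbb E\|2^n\rho_t-I\|_2^2=\mathbb E\,4^{N_t}-1\le e^{Cm_t}-1 .$$
Since also $\hat d_t\le1$, this gives the upper bound in (i). The upper bound in (ii) follows from $m_{t_\star+s}\le\theta^s$. ∎

## 4. Lower bounds

A large value of $m_t$ could in principle come from a small set of exceptional circuits. We first exclude this, in a form that will also serve in Section 5.

### 4.1. Concentration over the gates

Let $\delta_s$, for $s\ge1$, be any numbers such that
$$\mathbb E\,a_s(P)^4\le\delta_s\,|P|\;\mathbb E\,a_s(P)^2\qquad\text{for all }P\ne I.\tag{4.1}$$
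The choice $\delta_s=1$ is always valid, and it suffices for this section.

**Lemma 4.1.** *Let $\mathcal S$ be a set of non-identity strings of weight at most $K$, such that each qubit lies in the support of at most $D$ of them. Then $Q=\sum_{P\in\mathcal S}a_t(P)^2$ satisfies*
$$\mathrm{Var}\,Q\le CDK^2\,\mathbb EQ\,\sum_{s=1}^t\delta_s(t-s+1)^2\theta^{(t-s)/2}.$$

*Proof.* Let $Q_s$ be the conditional expectation of $Q$ given the first $s$ layers. By (2.2) and Lemma 2.1,
$$Q_s=\sum_{P'}\omega_s(P')\,a_s(P')^2,\qquad\omega_s(P')=\sum_{P\in\mathcal S}\mathbb E\,c_s(P,P')^2 .$$
For $g\in\Pi_s$, write $P'\sim g$ if the support of $P'$ intersects $g$. Only these terms depend on the gate at $g$. Apply the Efron–Stein inequality to the gates of layer $s$, and then Cauchy–Schwarz:
$$\mathbb E(Q_s-Q_{s-1})^2\le\sum_g\mathbb E\Big(\sum_{P'\sim g}\omega_s(P')a_s(P')^2\Big)^2\le\sum_g\Big(\sum_{P'\sim g}\omega_s(P')\Big)\sum_{P'\sim g}\omega_s(P')\,\mathbb E\,a_s(P')^4 .$$

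If $H_s(A,t)$ intersects $g$, then so does $H_s(v,t)$ for some $v\in A$, and $V_s(v,t)\le V_s(A,t)$. Lemma 2.1 and Proposition 3.3 therefore give
$$\sum_{P'\sim g}\omega_s(P')\le CD\theta^{(t-s)/2}.$$
Each $P'$ intersects at most $|P'|$ blocks. Let $A_P$ denote the support of $P$. By (4.1), (2.1) and Lemma 3.1,
$$\sum_g\sum_{P'\sim g}\omega_s(P')\,\mathbb E\,a_s(P')^4\le\delta_s\sum_{P\in\mathcal S}\mathbb E\big[|H_s(A_P,t)|^2;\,A_P\subseteq R_t\big]\le C\delta_s(t-s+1)^2K^2\,\mathbb EQ .$$
Summing over the martingale increments proves the lemma. ∎

### 4.2. A linear test function

Abbreviate $a_v=a_t(Z_v)$ and $a_{uv}=a_t(Z_uZ_v)$. Given the circuit, define
$$T(z)=\sum_va_vz_v\quad(z\in\{\pm1\}^n),\qquad Q=\sum_va_v^2 .$$
Under the uniform measure, $T$ has mean 0 and variance $Q$. Under $\mu_t$ it has mean $Q$. Also $\mathbb EQ=m_t$, and $\mathrm{Var}\,Q\le Cm_t$ by Lemma 4.1.

**Lemma 4.2.** *For all $t\ge1$ we have $\mathbb E\,d_t\ge1-C/m_t$.*

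*Proof.* Using $2a_ua_va_{uv}\le a_u^2a_v^2+a_{uv}^2$, we get
$$\mathrm{Var}_{\mu_t}T=Q+\sum_{u\ne v}a_ua_va_{uv}-Q^2\le Q+\tfrac12\Big(\sum_{u\ne v}a_{uv}^2-Q^2\Big).$$
By (3.4), $\mathbb E\sum_{u\ne v}a_{uv}^2=\mathbb E(N_t)_2\le m_t^2+C_0m_t$. Since $\mathbb EQ^2\ge m_t^2$, it follows that $\mathbb E\,\mathrm{Var}_{\mu_t}T\le Cm_t$.

Chebyshev's inequality, applied to the set $\{T\ge Q/2\}$ under each of the two measures, gives $1-d_t\le4(Q+\mathrm{Var}_{\mu_t}T)/Q^2$. Hence
$$\mathbb E[1-d_t]\le\mathbb P(Q<m_t/2)+16\,m_t^{-2}\,\mathbb E[Q+\mathrm{Var}_{\mu_t}T]\le C/m_t .\qquad∎$$

***Proof of Theorem 1, lower bounds.*** For $1\le s<t_\star$, Lemma 2.2 gives $m_{t_\star-s}\ge\theta^{1-s}$. So (ii) follows from Lemma 4.2, the case $s=0$ being trivial. The same lemma proves (i) when $m_t$ exceeds a suitable constant $C_1$.

Suppose now that $m_t\le C_1$, and let $f=2^n\mu_t$. With norms taken under the uniform measure, we have $\|T\|_4^4\le3Q^2$. Hölder's inequality then gives
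$$Q=\langle f-1,T\rangle\le\|f-1\|_{4/3}\|T\|_4\le3^{1/4}\big(\|f-1\|_1\|f-1\|_2\,Q\big)^{1/2}.$$
That is, $Q\le2\sqrt3\,d_t\|f-1\|_2$. Taking expectations and using Cauchy–Schwarz,
$$m_t^2\le12\,\mathbb Ed_t^2\cdot(\mathbb E\,2^{N_t}-1).$$
By Proposition 3.5, the last factor is at most $Cm_t$. ∎

### 4.3. Other unital noise

Let $\mathcal N$ be any unital one-qubit channel. Put $\theta_P=\|\mathcal N^*(P)\|_2^2$ and $\theta=(\theta_X+\theta_Y+\theta_Z)/3$.

**Proposition 4.3.** *If $\theta<1$ and $\theta_Z>0$, then Theorem 1 holds for the noise $\mathcal N$, with $m_t=\mathbb EN_t$ computed from this $\theta$ and with $C=C(\mathcal N)$.*

*Proof.* Follow each use of $\mathcal N$ by an independent Haar rotation of its qubit, counted as part of the randomness of the block. In the backward evolution, the rotation and the noise turn a non-identity letter into a traceless operator of mean squared norm $\theta$. So Lemma 2.1 holds, as does everything deduced from it so far. This remains true if the channel varies between layers while $\theta$ stays fixed.

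The last rotations do not affect $\hat d_t$, and the others can be absorbed into the next gates. This proves the upper bounds.

Next, $\mathcal N^*(Z)$ is $\sqrt{\theta_Z}$ times a unitary conjugate of $Z$. Put $\kappa=\theta_Z/\theta\in(0,3]$. The Fourier coefficients of $2^n\mu_t$ have the joint law of the numbers $\kappa^{|A|/2}a_t(Z_A)$, computed for the circuit whose last layer has depolarizing noise with $(1-p)^2=\theta$. The argument of §4.2 now applies, with $m_t$, $\mathbb E(N_t)_2$ and $\mathbb E2^{N_t}$ replaced by $\kappa m_t$, $\kappa^2\mathbb E(N_t)_2$ and $\mathbb E(1+\kappa)^{N_t}$. ∎

## 5. The limit profile

We return to depolarizing noise. Inside the window, we will show that the coefficients $a_t(P)$ approximately factorize over well-separated pieces of $P$. It will follow that the state is close to the exponential of a nearly Gaussian operator.

### 5.1. Higher moments

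**Lemma 5.1.** *Inequality (4.1) holds with $\delta_t=C/t$.*

*Proof.* Let $t\ge2$, and let $P\ne I$ have support $A$. By Lemma 3.1 applied to $V_0$, some level $1\le s\le t/2$ satisfies $\mathbb E[\,|H_s(A,t)|\mid A\subseteq R_t]\le C|A|$. Split (2.2) as $a_t(P)=a^-+a^+$, according to whether $|P'|\le w$ or $|P'|>w$. By Lemma 2.1, (2.1) and Markov's inequality,
$$\mathbb E(a^+)^2\le C|A|\,u_t(A)/(w+1).$$

Conjugating $\rho_s$ by an independent uniform string does not change its law. It multiplies each $a_s(P')$ by a monomial of degree at most $2|P'|$ in $2n$ independent signs, and distinct strings receive distinct monomials. Also, $\sum_{P'}c_s(P,P')^2\le\theta^{t-s}$ for every circuit, since each layer contracts traceless operators by $1-p$ in $\|\cdot\|_2$. Bonami's inequality gives
$$\mathbb E(a^-)^4\le81^w\,\mathbb E\Big(\sum_{P'}c_s(P,P')^2a_s(P')^2\Big)^2\le81^w\theta^{t/2}u_t(A).$$
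Since $|a_t(P)|\le1$, we have $a_t(P)^4\le16(a^-)^4+4(a^+)^2$. To finish, take the largest integer $w$ with $81^w\le\theta^{-t/4}$. ∎

**Lemma 5.2.** *If $P$ and $P'$ have disjoint supports $A$ and $A'$, then $\mathbb E[a_t(P)a_t(P')a_t(PP')]$ is at least the probability on the left of (3.3).*

*Proof.* By the 3-design property we may use uniform Clifford gates. A string then evolves backwards into a signed string, with a factor $1-p$ for each non-identity letter at each level $s\ge1$. The product of the three coefficients vanishes unless both $P$ and $P'$ evolve into diagonal strings. In that case $|0^n\rangle$ is a common eigenvector, and the three eigenvalues have the form $\epsilon,\epsilon',\epsilon\epsilon'$. So the product is always nonnegative.

Until they meet, the supports of the two strings evolve as independent histories. If they never meet, the noise factors multiply to $\theta^{V_0(A,t)+V_0(A',t)}$. Given such supports, the letters at level 0 equal $Z$ independently with probability $\frac13$. These realizations contribute exactly the middle term of (3.3). ∎

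**Lemma 5.3.** *For all integers $K,j\ge1$ we have $\mathbb E\big(\sum_{|P|\le K}a_t(P)^2\big)^j\le(6j)^{Kj}e^{\sigma_t^2}$.*

*Proof.* For $b\in\{X,Y,Z\}^n$, let $f_b$ be the density of the outcome of measuring $\rho_t$ in the basis $b$. Let $F_b$ be its part of degree at most $K$. Then $\|f_b\|_1=1$, and $\mathbb E\|f_b\|_2^2=e^{\sigma_t^2}$ by Lemma 2.1. With $q=2j$, the inequalities of Hölder and Bonami give
$$\|F_b\|_2^2\le\|f_b\|_{q/(q-1)}\|F_b\|_q\le\|f_b\|_2^{2/q}\,q^{K/2}\|F_b\|_2 .$$
Thus $\|F_b\|_2^{2j}\le(2j)^{Kj}\|f_b\|_2^2$. The sum in the statement is at most $3^K$ times the average of $\|F_b\|_2^2$ over $b$, so Jensen's inequality completes the proof. ∎

### 5.2. Factorization

Fix $M$, and consider a sequence of architectures and depths with $n\to\infty$ and $m_t\le M$. Then $t\to\infty$ by Lemma 2.2. We write $a=a_t$. Let $\mathcal A$ be the set of strings $Z_A$ when treating $d_t$, and the set of all strings when treating $\hat d_t$.

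Fix integers $r$ and $K$. In the rest of this section, constants may depend on $M$. Those written $C_K$ may also depend on $K$, but not on $r$. Terms $o(1)$ vanish as $n\to\infty$ with $r$ and $K$ fixed.

Join two qubits by an edge if their histories can meet above level $t-r$ for some choice of arrows. This graph has degree bounded in terms of $r$. An *atom* is a string in $\mathcal A$ whose support is connected and has between 1 and $K$ elements. Two atoms are *compatible* if their supports are disjoint and no edge joins them. Each atom is incompatible with a number of atoms that is bounded in terms of $r$ and $K$.

Let $\mathcal T_k$ be the set of ordered $k$-tuples of pairwise compatible atoms. Define vectors in $\ell^2(\mathcal T_k)$ by
$$\alpha_k=a(P_1\cdots P_k),\qquad\beta_k=a(P_1\cdots P_{k-1})\,a(P_k),\qquad\varphi_k=a(P_1)\cdots a(P_k).$$
Put
$$Q=\|\alpha_1\|^2,\qquad\nu=\mathbb EQ,\qquad S_k=\mathbb E\|\alpha_k\|^2,\qquad\eta=\max_{P\text{ atom}}|a(P)|.$$
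By Proposition 3.5 we have $\nu\le C$. By Lemma 5.3, for $k\le K$ each moment of $\|\alpha_k\|$ is bounded independently of $n$ and $r$. Lemmas 4.1 and 5.1 give
$$\mathrm{Var}\,Q=o(1),\qquad\mathbb E\eta^4\le CK\nu/t=o(1).\tag{5.1}$$

**Lemma 5.4.** *For $1\le k\le K$,*
$$|S_k-\nu^k|+\mathbb E\|\alpha_k-\varphi_k\|\le C_K\theta^{r/16}+o(1).$$

*Proof.* The case $k=1$ is trivial. For $k\ge2$, let $U_k$ be the sum over $\mathcal T_k$ of the probability in (3.3), where $A$ and $A'$ are the supports of $P_1\cdots P_{k-1}$ and of $P_k$. At most $(3N_t+1)^K$ atoms have red support, and this quantity has bounded moments by Proposition 3.5.

The difference $S_k-U_k$ is the expected number of tuples with red supports for which the histories of $A$ and $A'$ meet. Such a tuple exists only if the histories of two distinct non-adjacent red vertices meet. By Lemma 3.4(a), summed over singletons $A$, this event has probability at most $C\theta^{r/4}$. So Cauchy–Schwarz gives
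$$0\le S_k-U_k\le C_K\theta^{r/8}.\tag{5.2}$$

Next, $\nu S_{k-1}$ is the expected number of pairs consisting of a tuple of $\mathcal T_{k-1}$ supported in $R_t$ and an atom supported in $R'_t$. By (3.3), $U_k$ counts the pairs that are compatible and whose histories do not meet. Incompatible pairs contribute $o(1)$, since each atom has red support with probability at most $\theta^t$. Pairs whose histories meet contribute $o(1)$, by Lemma 3.4(b) and Cauchy–Schwarz. Hence
$$U_k=\nu S_{k-1}+o(1).\tag{5.3}$$
The estimate on $S_k$ follows from (5.2) and (5.3) by induction.

Lemma 5.2 gives $\mathbb E\langle\alpha_k,\beta_k\rangle\ge U_k$. By (5.1) and the moment bounds,
$$\mathbb E\|\beta_k\|^2\le\mathbb E\big[Q\|\alpha_{k-1}\|^2\big]=\nu S_{k-1}+o(1).$$
Expanding the square, we obtain $\mathbb E\|\alpha_k-\beta_k\|^2\le C_K\theta^{r/8}+o(1)$. Finally, $\|\beta_k-\varphi_k\|\le\sqrt Q\,\|\alpha_{k-1}-\varphi_{k-1}\|$, and so
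$$\|\alpha_k-\varphi_k\|\le\sum_{j=2}^kQ^{(k-j)/2}\|\alpha_j-\beta_j\|.$$
One more application of Cauchy–Schwarz completes the proof. ∎

### 5.3. Gaussian approximation

Define Hermitian operators by $L_0=I$ and $L_k=\sum_{\mathcal T_k}\varphi_k\,P_1\cdots P_k$, and write $L=L_1$. Let $h_k$ be the Hermite polynomials of variance $Q$:
$$h_0=1,\qquad h_1(x)=x,\qquad h_{k+1}(x)=xh_k(x)-kQh_{k-1}(x).$$
Put $G_Q=\sum_{k=1}^Kh_k/k!$, and let $\zeta$ be a standard Gaussian variable. The next lemma is deterministic.

**Lemma 5.5.** *Along any sequence of coefficients with $Q=O(1)$ and $\eta\to0$, we have $\|L_k-h_k(L)\|_2\to0$ for every $k$, and*
$$\|G_Q(L)\|_1-\mathbb E_\zeta\big|G_Q(\sqrt Q\,\zeta)\big|\to0 .$$

*Proof.* Implicit constants here may depend on $r$, $K$ and $k$. Expand $LL_k$ as a sum over an atom $P_0$ and a tuple $(P_1,\ldots,P_k)\in\mathcal T_k$.

The terms in which $P_0$ is compatible with every $P_i$ sum to $L_{k+1}$. The terms in which $P_0$ equals some $P_i$ sum to $kQL_{k-1}$, up to an error $O(\eta^2)$ in $\|\cdot\|_2$. Indeed, once the other $k-1$ atoms are given, only $O(1)$ atoms are excluded from the sum $\sum a(P_0)^2$.

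In each remaining term, $P_0$ differs from all the $P_i$ and is incompatible with at least one of them. The product of $P_0$ with those incompatible $P_i$ is not a scalar. Otherwise the connected support of $P_0$ would be the union of their mutually separated supports, which forces $P_0=P_i$ for some $i$. The other $P_i$ are supported away from this product. Hence all $k+1$ atoms lie within bounded distance of the support of $P_0P_1\cdots P_k$, which has bounded size.

Each string therefore arises from $O(1)$ of the remaining terms, and their sum has squared norm $O(\eta^2Q^k)$. Altogether,
$$\|LL_k-L_{k+1}-kQL_{k-1}\|_2\to0.\tag{5.4}$$

If $F$ and $F'$ are combinations of strings of weight at most $w$, then $\|FF'\|_2\le9^w\|F\|_2\|F'\|_2$. To see this, replace the coefficients by their absolute values, and replace the strings by the monomials in $2n$ signs from Lemma 5.1. These monomials multiply as the strings do, up to phases. The replacement preserves the norms of the factors and can only increase the norm of the product. The bound then follows from Cauchy–Schwarz and Bonami's inequality with $q=4$.

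With this bound, (5.4) gives $\|L_k-h_k(L)\|_2\to0$ by induction. Since $\tau(L_k)=0$, we get $\tau(h_k(L))\to0$ for every $k\ge1$. Along any subsequence on which $Q$ converges, the moments of the spectral distribution of $L$ therefore converge to those of the corresponding Gaussian. This gives weak convergence together with uniform integrability of polynomials, and the second claim follows. ∎

***Proof of Theorem 2.*** By (2.3) and Jensen's inequality, $\hat\sigma_t^2\ge\sigma_t^2\ge m_t\log2$. With Lemma 4.2, this shows that the expectations in the theorem are uniformly small when $m_t>M$ and $M$ is large. It therefore suffices to treat a sequence as in §5.2.

Let $f=\sum_{P\in\mathcal A}a(P)P$. The distance in question is $\Delta=\frac12\|f-I\|_1$. The corresponding parameter $\sigma\in\{\sigma_t,\hat\sigma_t\}$ satisfies $e^{\sigma^2}=\mathbb E\|f\|_2^2$.

Put $f_k=\sum_{\mathcal T_k}\alpha_kP_1\cdots P_k$. A product of $k$ compatible atoms arises from exactly $k!$ tuples, since its atoms are its connected components. Every non-identity string in $\mathcal A$ of weight at most $K$ is such a product with $k\le K$. By Proposition 3.5,
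$$\mathbb E\Big\|f-I-\sum_{k=1}^K\frac{f_k}{k!}\Big\|_2^2\le\sum_{|P|>K}\mathbb E\,a(P)^2\le\theta^K\,\mathbb E(1+3/\theta)^{N_t}\le C\theta^K.\tag{5.5}$$

Below, $\varepsilon_K$ denotes quantities that depend only on $p$, $M$ and $K$ and vanish as $K\to\infty$. The $f_k$ are orthogonal, and $\mathbb E\|f_k/k!\|_2^2=S_k/k!$. So (5.5) and Lemma 5.4 give
$$|e^{\sigma^2}-e^\nu|\le\varepsilon_K+C_K\theta^{r/16}+o(1).\tag{5.6}$$

Next, $\|f_k-L_k\|_2=\sqrt{k!}\,\|\alpha_k-\varphi_k\|$. The same two estimates therefore give
$$\mathbb E\,\Big|\,2\Delta-\Big\|\sum_{k=1}^K\frac{L_k}{k!}\Big\|_1\Big|\le\varepsilon_K+C_K\theta^{r/16}+o(1).$$
By (5.1) and Lemma 5.5, the norm in this display differs from $\mathbb E_\zeta|G_\nu(\sqrt\nu\,\zeta)|$ by a quantity tending to zero in probability.

The variable $G_\nu(\sqrt\nu\,\zeta)$ is a partial sum of the Hermite expansion of $e^{\sqrt\nu\zeta-\nu/2}-1$. The remainder has second moment $\sum_{k>K}\nu^k/k!$, and
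$$\tfrac12\,\mathbb E\,\big|e^{\sqrt\nu\zeta-\nu/2}-1\big|=\mathrm{erf}\big(\sqrt{\nu/8}\big).$$
Since $\Delta$ is bounded, we conclude that
$$\mathbb E\,\big|\Delta-\mathrm{erf}\big(\sqrt{\nu/8}\big)\big|\le\varepsilon_K+C_K\theta^{r/16}+o(1).$$
Combine this with (5.6), and let $n\to\infty$, then $r\to\infty$, and finally $K\to\infty$. ∎

## 6. The cutoff location

***Proof of Theorem 3, Parts (i) and (ii).*** Lemma 2.2 gives $\frac n3(2\theta/5)^t\le m_t\le\frac n3\theta^t$, which proves (i).

For (ii), let $\mathbf E$ denote the average over the matchings. Given $R_t$, the expected number of red vertices that $\Pi_{t+1}$ matches to red vertices is $(N_t)_2/(n-1)$. By the description in Lemma 2.2, together with (3.4) and $m_t\le n\theta^t$,
$$\mathbf E\,m_{t+1}=\theta\,\mathbf E\Big[\frac25m_t+\frac35\cdot\frac{\mathbb E(N_t)_2}{n-1}\Big]\le\frac{2\theta}5\Big(1+C\theta^t+\frac Cn\Big)\mathbf E\,m_t .$$
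Hence $\mathbf E\,m_t\le Cn(2\theta/5)^t$ for $t\le n$. Markov's inequality bounds the upper tail of $t_\star$, and Part (i) supplies the lower bound. ∎

***Proof of Theorem 3, Part (iii).*** For $t<n/2$, a history does not wrap around the ring. So $m_t=nu_t$, where $u_t$ is the probability that a given site at level $t$ is red in the brickwork on $\mathbb Z$. There, all sites have the same backward geometry up to reflection.

*Existence of $\gamma$.* Let $y_t=\mathbb E\,\theta^{V_0(v,t)}$. Then $y_t\ge(\theta/5)^t$ and $y_t\ge u_t$. Following a single vertex of a slice shows that $y_{t+s}\le y_ty_s$. Thus $y_t=e^{-\gamma t+o(t)}$ for some finite $\gamma$.

For large enough $C$, histories with $V_0\le Ct$ contribute at least half of $y_t$. Put $k=\lceil\sqrt t\,\rceil$. Each such history has $|H_s|\le Ck$ for some $1\le s\le k$. Since $u_{t-s}=\mathbb E[\theta^{V_s(v,t)}3^{-|H_s(v,t)|}]$, Lemma 2.2 gives
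$$\tfrac12y_t\le3^{Ck}\sum_{s=1}^ku_{t-s}\le e^{O(\sqrt t)}u_t .$$
Therefore $u_t=e^{-\gamma t+o(t)}$.

*Lower bound on $\gamma$.* Since $V_0\ge t$, the probability $u_t$ is at most $\theta^t$ times its value for $\theta=1$. For $\theta=1$ we use the domain-wall recursion for the purity [13]. For a finite interval $J$, put
$$\psi_t(J)=2^{-|J|}\big(\mathbb E\,4^{|R_t\cap J|}-1\big),$$
so that $\psi_0\le1$ and $\psi_t(\emptyset)=0$. Suppose that $J$ cuts $c$ blocks of $\Pi_t$. Checking blocks with zero, one or two red inputs gives
$$\psi_t(J)=(2/5)^c\sum_{J'}\psi_{t-1}(J'),$$
where $J'$ runs over the $2^c$ intervals obtained by deleting or completing each cut block. A nonempty $J'$ cuts exactly two blocks of $\Pi_{t-1}$. Hence $\frac32u_t=\psi_t(\{v\})\le(4/5)^{2t-1}$ when $\theta=1$, which gives the stated bound on $\gamma$.

*The limit $p\downarrow0$.* Run the forward dynamics of Lemma 2.2 with $\theta=1$, starting from a single red block at level 1. The red set remains an interval of blocks. Its length changes by $+1$, $0$ or $-1$ with probabilities $\frac1{25},\frac8{25},\frac{16}{25}$. The length stays in $\{1,\ldots,k\}$ up to level $t$ with probability at least $c_k\lambda_k^t$, where $c_k>0$ and
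$$\lambda_k=\tfrac8{25}\big(1+\cos\tfrac\pi{k+1}\big)$$
is the top eigenvalue of the corresponding tridiagonal matrix.

Suppose that this occurs, that the parents of the initial block are open, and that the at most $2kt$ sites visited are open. Then one of $2t$ specified sites at level $t$ is red in the noisy process. Thus $2t\,u_t\ge\frac19c_k(\theta^{2k}\lambda_k)^t$, and so
$$\gamma\le\log(1/\lambda_k)+2k\log(1/\theta).$$
Let $p\downarrow0$ and then $k\to\infty$. Since $\lambda_k\to(4/5)^2$, the proof is complete. ∎
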